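\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\goe}{\mathrm{GOE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sfE}{\mathsf E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\negl}{\mathrm{negl}}

\title{The number of critical points of any index\\ in the spherical $p$-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

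\begin{abstract}
We count the critical points of the spherical pure $p$-spin model whose index and energy lie in an arbitrary $N$-dependent set, assuming only that the mean count is exponentially large. For every $p\ge3$ the quenched and annealed complexities agree. For $p\ge4$ the count divided by its mean tends to one in $L^2$. For $p=3$ this can fail, even for local minima, and we give a necessary and sufficient condition for concentration. In particular, for all $p\ge3$, concentration holds in sub-level sets for each fixed index and for the total count. The latter was conjectured by Subag and Zeitouni.
\end{abstract}

\section{\large Introduction}

The Kac--Rice formula gives the mean number of critical points of a Gaussian function, of any index and at any height. Does this mean describe a typical sample? We answer the question for the spherical pure $p$-spin model whenever the mean is exponentially large. The answer is yes, apart from an exception at $p=3$ which we identify exactly.

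Fix $p\ge3$. On the sphere of radius $\sqrt N$ in $\R^N$, let
\[
H_N(\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p}J_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\]
with independent standard Gaussian coefficients. We call $H_N(\sigma)/N$ the \emph{energy} of $\sigma$. Let $\Crt_{N,\ell}(B)$ count the critical points of index $\ell$ with energy in $B$. More generally, for a Borel set $\cA\subset\{0,\dots,N-1\}\times\R$, let $\Crt_N(\cA)$ count those whose pair (index, energy) lies in $\cA$.

Put $\sfE_\infty=2\sqrt{(p-1)/p}$, and define $I(x)=0$ for $|x|\le2$ and
\[
I(x)=\tfrac14(\theta^2-\theta^{-2})-\log\theta\quad\text{for }|x|=\theta+\theta^{-1},\ \theta>1.
\]
Auffinger, Ben Arous and \v Cern\'y \cite{ABC} proved that, for fixed $\ell$ and $u\le-\sfE_\infty$, the quantity $N^{-1}\log\E\Crt_{N,\ell}((-\infty,u))$ converges to
\[
\Sigma_\ell(u)=\tfrac12\log(p-1)-\tfrac{p-2}{4(p-1)}u^2-(\ell+1)I(2u/\sfE_\infty).
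\]
For larger $u$ the limit is $\Sigma_\ell(-\sfE_\infty)>0$. Let $-\sfE_\ell$ be the zero of $\Sigma_\ell$.

Our main result allows any index and any energy.

\begin{thm}\label{thm:main}
Let $p\ge3$ and $\cN_N=\Crt_N(\cA_N)$, where the Borel sets $\cA_N$ satisfy
\begin{equation}\label{eq:hyp}
\liminf_{N\to\infty}N^{-1}\log\E\cN_N>0 .
\end{equation}
\begin{enumerate}
\item[(a)] We have $\frac1N\log\frac{\E\cN_N^2}{(\E\cN_N)^2}\to0$, and $\frac1N\log\frac{\cN_N}{\E\cN_N}\to0$ in probability.
\item[(b)] If $p\ge4$, then $\cN_N/\E\cN_N\to1$ in $L^2$.
\end{enumerate}
\end{thm}

\begin{rmk}
When the complexity is negative, the count vanishes with high probability. We do not treat the boundary case of zero complexity. The lowest minima, which belong to that case, were studied in \cite{SZ17}.
\end{rmk}

The study of these counts began in physics, see \cite{CS95,Fyo}. Subag \cite{Sub} proved $L^2$ concentration of the total number of critical points, and hence of the number of minima, below a level $u\in(-\sfE_0,-\sfE_\infty)$. He also matched the first two moments of the total count at the exponential scale for all $u>-\sfE_0$. Subag and Zeitouni \cite{SZ21} obtained $L^2$ concentration of the total count for $u>-\sfE_\infty$ when $p\ge32$, and conjectured it for all $p\ge3$. Kivimae \cite{Kiv} proved analogous results for non-gradient fields with $p>9$. See \cite{survey} for a recent survey.

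The closest work on saddles is by Auffinger and Gold \cite{AG}. Their main theorem is the first assertion of (a) for a fixed index $\ell$ and a sub-level set with $u\in(-\sfE_\ell,-\sfE_\infty)$. They also announce $L^2$ concentration in that range, with a sketch of proof. We follow their plan of transferring the index constraint to GOE matrices, but do not use their results. One reason is that the transfer in \cite[Section 4]{AG} treats a deterministic corner entry of the conditioned Hessian as vanishing. At fixed nonzero overlap and energy, this entry is of order one (Lemma~\ref{lem:pair}). It can create a negative direction, as found in \cite{RBC}.

\subsection{Idea and novelty of the proof}

We start from the Kac--Rice formulas of \cite{ABC,Sub}. An index constraint may have probability $e^{-cN}$, and we must show that it nevertheless decouples at two points. There are three steps.
\begin{enumerate}
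\item[(1)] The Kac--Rice weight is a log-concave function of the ordered Hessian eigenvalues. We use this to replace it by a majorant with the same mean, up to a factor $1+o(1)$, whose logarithm is $o(N^{3/2})$-Lipschitz in the operator norm.
\item[(2)] We discard pairs with macroscopic overlap. In the bulk and at the edge of the spectrum, the constraint is essentially a perturbation of bounded rank and small Frobenius norm. Outside the spectrum we tilt by spherical integrals, as in \cite{GH}, keeping the last row of the Hessian.
\item[(3)] At small overlap, convexity in the last row and a Poincar\'e inequality on the rotation group show that the two Hessians interact, to leading order, only through their traces.
\end{enumerate}
At typical overlaps the traces have correlation of order $N^{-(p-2)/2}$. The constraint shifts each trace by $o(\sqrt N)$, so the interaction can survive only if $p=3$.

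\subsection{Refinement of Theorem \ref{thm:main} for $p=3$}

Write $\E\Crt_{N,\ell}(B)=\int_B\nu_\ell(u)\,du$, and let $s_\ell(u)=N^{-1}(\log\nu_\ell)'(u)$ be the slope of the annealed complexity at finite $N$. Let $\Q_N$ be the probability measure on $\cA_N$ with density proportional to $\nu_\ell(u)$.

\begin{thm}\label{thm:three}
Let $p=3$ and assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(a)] $\cN_N/\E\cN_N\to1$ in probability if and only if $N^{-1/4}s_\ell(u)\to0$ in $\Q_N$-probability.
\item[(b)] The convergence holds in $L^2$ if $\cA_N$ restricts only the energy, or only the index, or equals $\{\ell\}\times(-\infty,u)$ with $\ell$ and $u$ fixed.
\item[(c)] For $\frac13<\alpha<\frac38$, the number of local minima with energy above $-\sfE_\infty+N^{-\alpha}$ satisfies \eqref{eq:hyp}, but its ratio to its mean does not tend to one in probability.
\end{enumerate}
\end{thm}

Together, the two theorems contain the statement announced in \cite{AG} and the conjecture of \cite{SZ21}.

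\begin{coro}
For every $p\ge3$, the ratio of the count to its mean tends to one in $L^2$ for $\Crt_{N,\ell}((-\infty,u))$ with $\ell$ fixed and $u\in(-\sfE_\ell,\infty]$, and for $\sum_\ell\Crt_{N,\ell}((-\infty,u))$ with $u\in(-\sfE_0,\infty]$.
\end{coro}

\section{\large Notation and key inputs}

Put $n=N-1$ and $P=p-1$. For $d\in\{N-2,N-1,N\}$, a $\goe_d$ matrix has entries of variance $(1+\delta_{ij})/n$. Eigenvalues are listed in increasing order. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We pass to subsequences freely.

A quantity is \emph{negligible}, written $\negl$, if it is at most $e^{-C'N}$, where $C'$ can be made arbitrarily large by increasing a cutoff $L$. A matrix is \emph{typical} if its norm is at most $L$ and its empirical spectral measure is within a slowly vanishing distance of the semicircle law. GOE matrices are typical outside an event of negligible probability \cite[Section 2.6]{AGZ}. The logarithmic potential of the semicircle law is $\Omega(x)=x^2/4-1/2-I(x)$.

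We work with $h(\sigma)=N^{-1/2}H_N(\sqrt N\sigma)$ on the unit sphere. At a point of energy $u$ its Hessian is $\sqrt{npP}\,(X(\sigma)-x)$, where $x=\gamma_Nu$ and $\gamma_N=\sqrt{Np/(nP)}$. The matrix $X(\sigma)\sim\goe_n$ is independent of the value and gradient at $\sigma$. Define
\[
F_{\ell,x}(X)=\prod_{j\le\ell}(x-\lambda_j)_+\prod_{j>\ell}(\lambda_j-x)_+,\qquad d_\ell(x)=\E F_{\ell,x}(X).
\]
Let $\omega_N$ be the area of the unit sphere, and $\pi_\ell$ the density of $\lambda_{\ell+1}(\goe_N)$. By \cite{ABC},
\begin{equation}\label{eq:first}
\nu_\ell(u)=\omega_N\Big(\frac{nP}{2\pi}\Big)^{n/2}\sqrt{\frac N{2\pi}}\,e^{-Nu^2/2}d_\ell(\gamma_Nu),\qquad
d_\ell(x)=c_Ne^{nx^2/4}\pi_\ell(x),
\end{equation}
where $c_N=e^{-N/2+o(N)}$. The GOE law weighted by $F_{\ell,x}$ has the eigenvalues of $\goe_N$ conditioned on $\lambda_{\ell+1}=x$, with that eigenvalue removed. Let $T_\ell(x)$ and $R_\ell(x)$ be the means of $\tr X$ and of $\sum_j|\lambda_j-x|^{-1}$ under this law. Gaussian integration by parts gives
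\begin{equation}\label{eq:slope}
T_\ell=-\tfrac2n(\log d_\ell)',\qquad s_\ell(u)=-u-\tfrac{n\gamma_N}{2N}T_\ell(\gamma_Nu).
\end{equation}

The ordered eigenvalues have density $e^{-n|\lambda|^2/4}$ times a log-concave function. This remains true under any log-concave weight, such as $F_{\ell,x}$. Under such a weight, $\tr X$ is therefore sub-Gaussian about its mean, with variance proxy $2$. By Pr\'ekopa's theorem, $d_\ell$ is log-concave.

For $r\in(-1,1)$, set
\begin{equation}\label{eq:params}
\rho=r^{p-2},\quad S=\sum_{j=0}^{p-2}r^{2j},\quad b=\frac{P\rho}S,\quad
g=\frac{r^p(1-\rho)}{(1-r^{2P})(1+b)}=\frac{P\rho-b}{P(1+\rho)(1+b)}.
\end{equation}
On $[0,1]$ we have $\rho\le b\le1$. Also $b$ is increasing, since $1/b$ is the average of the powers $r^{2j-(p-2)}$, whose exponents are symmetric about zero. Moreover $g(1)=(p-2)/(4P)$ and $g(r)\le g(|r|)$.

Take two points $\sigma_1,\sigma_2$ with overlap $r$. Use tangent bases which agree except for the last vector $e$, tangent to the great circle through the points. Write
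\[
M_i=X(\sigma_i)=\begin{pmatrix}G_i&Z_i\\ Z_i^T&Q_i\end{pmatrix},\qquad \eps_i=\big||Z_i|^2-1\big|+|Q_i|.
\]
The next lemma is \cite[Lemmas 12 and 13]{Sub}, with constants simplified in Appendix~\ref{app:cov}.

\begin{lem}\label{lem:pair}
Condition on $\nabla h(\sigma_1)=\nabla h(\sigma_2)=0$. Then $(h(\sigma_1),h(\sigma_2))$ is centered Gaussian. Its covariance has eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues
\[
\frac1{1-g}\qquad\text{and}\qquad\frac{(1-r^{2P})(1-b)}{1+r^p-P\rho(1-r^2)}.
\]
Given also the rescaled energies $x_1,x_2$, the following three Gaussian pairs are independent.
\begin{enumerate}
\item[(1)] $G_1,G_2$ are $\goe_{N-2}$ matrices with correlation $\rho$.
\item[(2)] The coordinates of $(Z_1,Z_2)$ are i.i.d.\ centered pairs, with variances $(1-\rho b)/n$ and covariance $c_Z/n$. Here $|c_Z|\le(p-2)|r|^{p-3}(1-r^2)$.
\item[(3)] $Q_1,Q_2$ have means $x_1b(1+\rho)/(1+b)+O(|x_1-x_2|)$, locally uniformly in $r$. Their covariance matrix does not depend on $x_1,x_2$, has diagonal entries at most $2(1-\rho b)/n$, and is dominated by $\frac2n\left(\begin{smallmatrix}1&c_Q\\c_Q&1\end{smallmatrix}\right)$, where
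\[
c_Q=r^p-2(p-2)r^{p-2}(1-r^2)+\tbinom{p-2}2r^{p-4}(1-r^2)^2\in[-1,1].
\]
\end{enumerate}
\end{lem}

By the Kac--Rice formula \cite[Lemma 4]{Sub}, the mean number of ordered pairs of critical points with $\sigma_1\ne\pm\sigma_2$ that satisfy a condition $\cE$ on their overlap, energies and Hessians is
\begin{equation}\label{eq:second}
\int_{-1}^1\frac{\omega_N\omega_{N-1}(nP/2\pi)^n\,S^{-(N-2)/2}}{\sqrt{(1-r^2)(1-(pr^p-P\rho)^2)}}\;\E\Big[\prod_{i=1,2}|\det(M_i-x_i)|\,;\,\cE\Big]\,dr .
\end{equation}
The expectation is conditional on the vanishing of both gradients. Weights may be inserted in the same way.

\section{\large Proof of the main result}

We reduce Theorem~\ref{thm:main} to two propositions. Choose $U=U(p)$ so that the mean number of critical points with $|u|>U$ is at most $p^{-N}$. Divide $[-U,U]$ into \emph{cells} of length at most $N^{-2}$. A \emph{piece} is a set $\{\ell\}\times B$, with $B$ a Borel subset of a cell. It is \emph{admissible} if its mean count $\mu$ is at least $p^{-N}$.

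For an admissible piece, fix any $u\in B$ and put $x=\gamma_Nu$ and $T=T_\ell(x)$. We also call the image of a cell under $u\mapsto\gamma_Nu$ a cell. By \eqref{eq:first} and Lemma~\ref{lem:one} below,
\begin{equation}\label{eq:adm}
d_\ell(x)\ge e^{-C_0N}\ \text{ with }C_0=C_0(p),\qquad T=o(\sqrt N),
\end{equation}
and $\nu_\ell$ is constant on the cell up to a factor $1+o(1)$. Call an ordered pair of critical points \emph{regular} if $|r|\le\delta$ and $\eps_1,\eps_2\le\eta$.

\begin{prop}\label{prop:far}
Fix $\delta,\eta\in(0,1)$. Every sequence of admissible pieces has a subsequence along which the mean number of irregular pairs in the piece is at most $e^{-cN}\mu^2+e^{o(N)}(\mu+1)$, for some $c>0$.
\end{prop}

\begin{prop}\label{prop:near}
For small enough $\delta,\eta$, the following holds for every sequence of admissible pieces.
\begin{enumerate}
\item[(i)] The mean number of regular pairs is at most $Ce^{CT^4/N}\mu^2$. It is at most $(1+o(1))\mu^2$ if $p\ge4$, or if $T=o(N^{1/4})$.
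\item[(ii)] There is a weight $w(X)\in(0,1]$ such that the sum $\mathcal W$ of $w(X(\sigma))$ over the critical points in the piece has $\E\mathcal W\ge e^{-o(N)}\mu$, and regular pairs contribute at most $(1+o(1))(\E\mathcal W)^2$ to $\E\mathcal W^2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\E\cN_N\ge e^{3cN}$. Split $\cA_N$ into $O(N^3)$ pieces and the part where $|u|>U$. Almost surely there are at most $2p^N$ critical points, by B\'ezout's theorem (see \cite{CSt}). Hence every part with mean at most $p^{-N}$ has second moment at most $2$. Since $T^4/N=o(N)$, the propositions show that each admissible piece has $L^2$ norm at most $e^{o(N)}(\mu+1)$. The bound is uniform, because it holds along every sequence of pieces. Minkowski's inequality gives the first assertion of (a).

Call a piece \emph{large} if $\mu\ge e^{cN}$. All other parts together have $L^2$ norm $o(\E\cN_N)$. If $p\ge4$, each large piece has standard deviation $o(\mu)$, uniformly. Summing the standard deviations proves (b).

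Finally, apply Proposition~\ref{prop:near}(ii) to the piece of largest mean. Since $w\le1$, Proposition~\ref{prop:far} gives $\mathcal W/\E\mathcal W\to1$ in $L^2$. Thus $\cN_N\ge\mathcal W\ge e^{-o(N)}\E\cN_N$ with high probability. Markov's inequality gives the matching upper bound.
\end{proof}

The proof of Proposition~\ref{prop:far} leads to a variational problem. For $r\in[0,1]$, define
\begin{equation}\label{eq:Delta}
\Delta(r)=\tfrac12\log S-\tfrac Ppx^2g,\qquad \Theta=\tfrac12\log P-\tfrac{p-2}{4p}x^2-I(x)=\Delta(1)-I(x).
\end{equation}
If $|x|=\theta+\theta^{-1}>2$, write $t=\theta^2$ and $I=I(x)$. When $bt<1$, put
\begin{gather*}
\kappa=\frac{(1-\rho b)(1-bt)}{1+b},\qquad \mathsf A=t\rho b+\frac{t|c_Q|}2,\qquad \mathsf B=\frac{t^2c_Z^2}{2(1-\rho t)},\\
\varphi(\alpha)=-\kappa\alpha+\alpha+\log(1-\alpha)+\mathsf A\alpha^2+\mathsf B\alpha^2(1-\alpha)^2 .
\end{gather*}

\begin{prop}\label{prop:var}
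\begin{enumerate}
\item[(i)] If $|x|\le2$, then $\Delta$ increases strictly from $\Delta(0)=0$. If $|x|>2$, it increases strictly while $bt<1$ and decreases afterwards.
\item[(ii)] If $|x|>2$, $\Delta(1)>2I$ and $\Delta(r)\le I$, then $bt<1$, and $\varphi(\alpha)\le-c\alpha$ on $[0,1)$ for some $c>0$.
\end{enumerate}
\end{prop}

\section{\large The weight at one critical point}

\begin{lem}\label{lem:one}
Fix $C_0$. Uniformly over $\ell$ and $|x|\le C_0$ with $d_\ell(x)\ge e^{-C_0N}$,
\[
|(\log d_\ell)'(x')|\le R_\ell(x')=o(N^{3/2})\qquad\text{for }|x'-x|\le N^{-1/2}.
\]
\end{lem}

\begin{proof}
It suffices to treat $x'=x$. Indeed, that case, applied with $C_0+1$, prevents $\log d_\ell$ from changing by more than $o(N)$ over the interval. Split $R_\ell=R^-+R^+$ according to $j\le\ell$ and $j>\ell$. Then $(\log d_\ell)'=R^--R^+$.

\emph{Step 1: $\min(R^-,R^+)\le CN\log N$.} In the variables $y_j=\lambda_j-x$, the weighted density is log-supermodular on the lattice $\{y_1<\dots<y_\ell<0<y_{\ell+1}<\dots<y_n\}$. It depends on $x$ only through the factor $e^{-nx\sum y_j/2}$. By the FKG inequality \cite{KR}, $R^+$ increases and $R^-$ decreases with $x$. Hence $\min(R^-,R^+)(x)\le R_\ell(x')$ for every $x'$. Averaging $x'$ against $\pi_\ell$ bounds the minimum by $\E\sum_{j\ne\ell+1}|\lambda_j-\lambda_{\ell+1}|^{-1}$, computed for $\goe_N$.

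For $i<j$, the gap $y=\lambda_j-\lambda_i$ has density $y\phi(y)$ with $\phi$ log-concave. The function $q\mapsto\int_0^\infty y^q\phi/\Gamma(q+1)$ is log-concave \cite[Section 2.2]{BGVV}, so $\E y^{-1}\le2/\E y$. It remains to show $\E(\lambda_{i+1}-\lambda_i)\ge c/N$, for which we use an identity from \cite{NTV}. Let $v$ be the $i$-th unit eigenvector, $(\lambda_i',v')$ the $i$-th eigenpair of the upper left minor, and $Z$ the remaining column. Interlacing and the eigenvalue equation give
\[
\lambda_{i+1}-\lambda_i\ge\lambda_i'-\lambda_i\ge|v_N|\,|v'\cdot Z|.
\]
Each factor on the right exceeds $cN^{-1/2}$ with probability at least $3/4$. This completes the step.

\emph{Step 2: $(\log\pi_\ell)'(x)=o(N^{3/2})$.} Points have zero capacity in $H^{1/2}(\R)$. So for $\eps>0$ there is a smooth compactly supported $\xi$, a translate of a fixed function, with $\xi(x)=1$ and $\int\xi^2+\iint\big(\frac{\xi(y)-\xi(z)}{y-z}\big)^2\le\eps$. In the integral defining $\pi_\ell(x+s)$, substitute $\lambda_j+s\xi(\lambda_j)$ for $\lambda_j$. For small $|s|$, Jensen's inequality and $\log(1+y)\ge y-y^2$ give
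\[
\log\frac{\pi_\ell(x+s)}{\pi_\ell(x)}\ge s(\log\pi_\ell)'(x)-s^2\,\E\Big[\sum_{i<j}\Big(\frac{\xi(\lambda_i)-\xi(\lambda_j)}{\lambda_i-\lambda_j}\Big)^2+\sum_j\Big(\xi'(\lambda_j)^2+\frac n4\xi(\lambda_j)^2\Big)\Big],
\]
where $\E$ is conditional on $\lambda_{\ell+1}=x$. By Cauchy--Schwarz, the weighted law of an event is at most $e^{CN}$ times the square root of its GOE probability. The empirical measure therefore still converges to the semicircle law, and the expectation is at most $\eps N^2$ for large $N$.

We have $\pi_\ell\le CN$, because $\lambda_{\ell+1}$ has the independent Gaussian summand $N^{-1}\tr X$. So the left side is at most $CN$. Taking $s=\pm(\eps N)^{-1/2}$ gives $|(\log\pi_\ell)'(x)|\le C\sqrt\eps N^{3/2}$. By \eqref{eq:first}, $R^--R^+=o(N^{3/2})$, and Step 1 finishes the proof.
\end{proof}

\section{\large Index transfer and exponential bounds}

If $M_i-x_i$ has index $\ell$, then $G_i-x_i$ has index $\ell-1$ or $\ell$, by interlacing. We first show that this loss costs nothing when $x$ is in the bulk or at the edge. We then treat the remaining case and prove Proposition~\ref{prop:far}.

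\subsection{The bulk and the edge}

\begin{lem}\label{lem:bulk}
Consider admissible pieces for which $x$ converges to a point of $[-2,2]$. Let $\cE_i$ be the event that $G_i-x'$ has index $\ell-1$ or $\ell$ for some $x'$ in the cell. Then $\prob(\cE_1)\le e^{o(N)}\pi_\ell(x)$. If $\limsup|\rho|<1$, then also $\prob(\cE_1\cap\cE_2)\le e^{o(N)}\pi_\ell(x)^2$.
\end{lem}

\begin{proof}
By symmetry, assume $(\log\pi_\ell)'(x)\ge0$. By Lemma~\ref{lem:one}, we can choose $1\le\tau=o(\sqrt N)$ with $N\tau\ge2(\log\pi_\ell)'(x)$. For $X\sim\goe_N$, let
\[
f_j(X)=\exp\big(-N\tau(\lambda_j(X)-x)_+\big),\qquad f_j=1\ \text{ for }j\le0 .
\]
Since $(\log\pi_\ell)''\le-n/2$, we have $\E f_{\ell+1}\le C\pi_\ell(x)$. Extend $G_1,G_2$ to $\goe_N$ matrices $X_1,X_2$ with correlation $\rho$. By interlacing, $\mathbf 1_{\cE_i}\le(1+o(1))f(X_i)$, where $f=f_{\ell-1}$.

\emph{Step 1: changing the index.} We claim that for fixed $m$,
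\begin{equation}\label{eq:stable}
\E f_{\ell-m}\le e^{o(N)}\pi_\ell(x).
\end{equation}
Each $f_j$ is the same mixture of the indicators $\mathbf 1\{\lambda_j\le y\}$, $y\ge x$. So it suffices to prove $\prob(\lambda_{j-1}\le y)\le e^{o(N)}(\prob(\lambda_j\le y)+\negl)$, uniformly in $j\le N$ and $y\ge x$.

Label the eigenvalues at random. With probability at least $N^{-1}\prob(\lambda_{j-1}\le y)$, at least $j-1$ of the first $N-1$ lie in $(-\infty,y]$. Given these $N-1$ points $z_i$, the last has density proportional to $e^{-nz^2/4}\prod_i|z-z_i|$. If the $z_i$ are typical, its integral is at most $e^{-N/2+o(N)}$, since $\Omega(z)-z^2/4\le-1/2$. By Jensen's inequality, its integral over $[-2-2\eps,-2-\eps]$ is at least $\exp(-N/2-NI(2+2\eps)-o(N))$. Letting $\eps\to0$ proves \eqref{eq:stable}, and with it the first assertion.

\emph{Step 2: the marginal of the weighted pair.} Let $\bar f(X)=\E f(\rho X+\vs Y)$, where $Y$ is an independent GOE matrix and $\vs^2=1-\rho^2$. We must bound $\E f\bar f$, and may assume that it exceeds $\pi_\ell(x)^2$. Let $\prob'$ be the GOE law weighted by $f\bar f$. Its density is at most $e^{CN}$.

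Let $\lambda^*$ be the vector of semicircle quantiles. By rigidity (Appendix~\ref{app:inputs}), $\E|\lambda-\lambda^*|^2\to0$. Hence $\phi=\|\lambda-\lambda^*\|_1$ has $\E\phi=o(\sqrt N)$. The gradient of $\phi$ has operator norm at most $1$, and that of $\log(f\bar f)$ has trace norm at most $2N\tau$. If $X_s$ has correlation $s$ with $X$, the Gaussian covariance identity gives
\[
\operatorname{Cov}(f\bar f,\phi)=\frac2n\int_0^1\E\tr\big(\nabla(f\bar f)(X)\nabla\phi(X_s)\big)\,ds\le C\tau\,\E f\bar f .
\]
Thus $\phi=o(\sqrt N)$ in $\prob'$-probability.

\emph{Step 3: comparison with a typical spectrum.} We use Maurey's argument \cite{Mau}. Let $\mathcal H$ be minus the logarithm of the ordered eigenvalue density. With $y=\lambda-\lambda'$,
\begin{equation}\label{eq:cost}
\mathcal H(\lambda)+\mathcal H(\lambda')-2\mathcal H\Big(\frac{\lambda+\lambda'}2\Big)\ge\frac n8|y|^2+\sum_{i<j}\frac{(y_j-y_i)^2}{(\lambda_j-\lambda_i+\lambda_j'-\lambda_i')^2}.
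\end{equation}
Let $\mathcal B$ be any set of spectra of GOE probability at least $1/2$. By the Pr\'ekopa--Leindler inequality, the set of $\lambda$ for which the left side exceeds $C_1N$ for all $\lambda'\in\mathcal B$ has probability at most $2e^{-C_1N}$. Fix $C_1$ so large that this set has vanishing $\prob'$-probability.

Fix $\eps>0$ and $m=\lceil16C_1/\eps^2\rceil$. Let $\mathcal B$ consist of those $\lambda'$ with $|\lambda'-\lambda^*|\le o(1)$ and $\bar f_{\ell-1-m}(\lambda')\le4\E f_{\ell-1-m}$. With high $\prob'$-probability, there is then $\lambda'\in\mathcal B$ for which \eqref{eq:cost} is at most $C_1N$ and $\|y\|_1=o(\sqrt N)$.

Discard the at most $m$ indices with $|y_j|>\eps$. Divide $[-2,2]$ into intervals of length between $\eps$ and $2\eps$, and group the other indices according to the interval containing $\lambda_j^*$. Each group has at least $c\eps^{3/2}N$ elements. Within a group, the denominators in \eqref{eq:cost} are at most $C\eps^2$. Splitting $y$ into its group averages and the deviations from them, we obtain
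\[
\sum_{j\text{ kept}}y_j^2\le\frac{\|y\|_1^2+C\eps^2N}{c\eps^{3/2}N}\le C\sqrt\eps+o(1).
\]
So $X=X'+D+D'$, where $X'$ has spectrum $\lambda'$, $D$ has rank at most $m$, and $\|D'\|_F^2\le C\sqrt\eps+o(1)$.

Remove $D$ by interlacing. Remove $D'$ by the Cameron--Martin formula and H\"older's inequality. For any $\eps'\in(0,1)$ this yields
\[
\bar f(X)\le\bar f_{\ell-1-m}(X'+D')\le\bar f_{\ell-1-m}(X')^{1-\eps'}\exp\big(n\|D'\|_F^2/(4\vs^2\eps')\big).
\]
Take $\eps'=\eps^{1/4}$. By \eqref{eq:stable}, $\bar f\le z:=\pi_\ell(x)e^{C\eps^{1/4}N}$ with $\prob'$-probability at least $1/2$. But $\prob'(\bar f\le z)\le z\,\E f/\E f\bar f$. Hence $\E f\bar f\le2z\,\E f$, and we let $\eps\to0$.
\end{proof}

\subsection{Outliers}

\begin{lem}\label{lem:out}
Fix $\ell\ge1$. Condition on rescaled energies $x_1,x_2\to x<-2$, and let the overlap tend to $r\in(-1,1)$. Evaluate $\rho,b,\varphi$ at $|r|$, and assume $bt<1$. Let $\cE$ be the event that both $M_i-x_i$ have index at least $\ell$.
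\begin{enumerate}
\item[(i)] $\prob(\cE)\le e^{-(2\ell-1)NI+o(N)}$.
\item[(ii)] If $\varphi(\alpha)\le-c\alpha$ on $[0,1)$, then $\prob(\cE)\le e^{-2\ell NI+o(N)}$. If moreover $r=0$, then $\prob(\cE,\,\eps_1\vee\eps_2>\eta)\le e^{-2\ell NI-c'N}$ for some $c'>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be a uniformly random projection of rank $k$. If $M$ is typical and $\lambda_k(M)\le x+o(1)$, then by Appendix~\ref{app:inputs},
\begin{equation}\label{eq:tilt}
1\le e^{-kNI+o(N)}\,\E_\Pi\exp\Big(-\frac{n\theta}2\tr(\Pi M)-\frac{knt}4\Big).
\end{equation}
The matrices $M_i$ and $G_i$ are typical outside a negligible event. For (ii), apply \eqref{eq:tilt} with $k=\ell$ to both $M_i$, and integrate over the Gaussian entries first.

Let $\Pi_i',\zeta_i,\alpha_i$ be the blocks of $\Pi_i$ corresponding to $G_i,Z_i,Q_i$. Then $|\zeta_i|^2=\alpha_i(1-\alpha_i)$ and $\|\Pi_i'\|_F^2+2|\zeta_i|^2+\alpha_i^2=\ell$. The projection $\hat\Pi_i$ onto the range of $\Pi_i'$ is uniform and independent of $\alpha_i$. With $z^2=\tr(\hat\Pi_1\hat\Pi_2)$, we have
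\[
0\le\tr(\Pi_1'\Pi_2')\le z^2,\qquad|\zeta_1\cdot\zeta_2|\le z|\zeta_1||\zeta_2|.
\]
The variable $\alpha_i$ has a beta law, with exponential rate $-\frac12\log(1-\alpha_i)$. The Jacobi density of the principal angles gives $z$ a rate of at least $-\frac12\log\det(1-\hat\Pi_1\hat\Pi_2)\ge z^2/2$.

By Lemma~\ref{lem:pair} and Laplace's method, $N^{-1}\log\prob(\cE)+2\ell I$ is asymptotically at most the supremum of
\begin{multline}\label{eq:Gamma}
\frac12\sum_{i=1,2}\Big[(1+t)\frac{b(1+\rho)}{1+b}\alpha_i-t\rho b\,\alpha_i(1-\alpha_i)+\log(1-\alpha_i)\Big]\\
+\frac t4\Big[\frac n2\operatorname{Var}(\alpha_1Q_1+\alpha_2Q_2)-\alpha_1^2-\alpha_2^2\Big]-\frac{1-\rho t}2z^2+t|c_Z|\,z|\zeta_1||\zeta_2| .
\end{multline}
Here we used $\theta|x|=1+t$. If $p$ is odd and $r<0$, the means of the $Q_i$ have the opposite sign, which only lowers the bound. The first bracket equals $-\kappa\alpha_i+\alpha_i+\log(1-\alpha_i)+t\rho b\alpha_i^2$. The second is at most $|c_Q|(\alpha_1^2+\alpha_2^2)$. The terms in $z$ are at most $\mathsf B|\zeta_1|^2|\zeta_2|^2\le\frac12\mathsf B(|\zeta_1|^4+|\zeta_2|^4)$. So \eqref{eq:Gamma} is at most $\frac12(\varphi(\alpha_1)+\varphi(\alpha_2))\le0$.

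Suppose $r=0$. The range $\alpha_1+\alpha_2\ge\alpha_0$ gains an exponentially small factor. In the complementary range, the exponential tilt shifts the means of $Z_i$ and $Q_i$ by $O(\sqrt{\alpha_0})$. For small $\alpha_0$, the event $\eps_1\vee\eps_2>\eta$ is then exponentially unlikely under the tilted law. This proves (ii).

For (i), apply \eqref{eq:tilt} to $M_1$ with $k=\ell$ and to $G_2$ with $k=\ell-1$. The same computation gives \eqref{eq:Gamma} with $\alpha_2=0$ and $\zeta_2=0$. Since $\frac n2\operatorname{Var}Q_1\le1-\rho b$ and $t\rho b\le1$, this is at most $\frac12[\alpha_1+\log(1-\alpha_1)+\alpha_1^2/2]\le0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:far}}

Pairs with $\sigma_1=\pm\sigma_2$ contribute at most $2\mu$. For the others, choose $r_N$ at which the integrand of \eqref{eq:second} is nearly maximal. We may assume that $r_N\to r$, that $N^{-1}\log|B|\to\beta\le0$, and that $x$ converges. We write $x$ also for its limit, and by the symmetry $h\mapsto-h$ we take $x\le0$. By \eqref{eq:first},
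\[
N^{-1}\log\mu\to\mathfrak m=\beta+\Theta-k .
\]
If $x\ge-2$, then $k=-\lim N^{-1}\log\pi_\ell(x)$. If $x<-2$, then $k=\ell I$. Indeed, in that case \eqref{eq:adm} and the large deviation principle for $\lambda_\ell$ force $\ell$ to be bounded, and we may take it constant. The same principle and log-concavity then give $\pi_\ell(x)=e^{-(\ell+1)NI+o(N)}$.

Let $\Psi$ be the upper exponential growth rate of the integrand at $r_N$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Psi<2\mathfrak m\qquad\text{or}\qquad\Psi\le\max(\mathfrak m,0).
\end{equation}

\emph{Step 1: removing the determinants.} We proceed as in \cite{Sub}. If $\xi_i$ is the norm of the last row of $M_i-x_i$, expansion along that row gives
\[
|\det(M_i-x_i)|\le(\xi_i+\xi_i^2/\eps)\prod_j\max(|\lambda_j(G_i)-x_i|,\eps).
\]
Both gradients vanish, also at antipodes. Taylor's formula along the geodesic therefore gives $\|\xi_i\|_{L^q}\le C_qN^C(1-r_N^2)^{1/2}$. These two factors cancel the denominator in \eqref{eq:second}, which is at least $c(1-r_N^2)$. For typical $G_i$, the product over $j$ is at most $e^{N(\Omega(x)+\eps')}$, where $\eps'\to0$ with $\eps$. Atypical $G_i$ contribute a negligible amount. H\"older's inequality with $q\to\infty$ now gives
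\[
\Psi\le1+\log P-\tfrac12\log S(r)+2\Omega(x)+\limsup N^{-1}\log\prob(\cE),
\]
up to a negligible term, which does not affect \eqref{eq:goal}.

\emph{Step 2: $|r|=1$.} Keep only the constraints on $h(\sigma_1)$ and $G_1$, which are independent. The variance of $h(\sigma_1)$ tends to $1/(2-2g(1))$. The constraint on $G_1$ has rate at least $k$ if $x\ge-2$, and at least $(\ell-1)I$ if $x<-2$. In both cases $\Psi\le\beta+2\Theta-\Delta(1)-(k-I)=\mathfrak m$.

\emph{Step 3: $|r|<1$.} Let $k_2$ be the lower exponential decay rate of the conditional probability of the constraints on the Hessians, uniformly over energies in the cell. When $r=0$, these constraints include $\eps_1\vee\eps_2>\eta$. That event is exponentially unlikely and independent of $(G_1,G_2)$. By Lemma~\ref{lem:pair},
\[
\Psi\le2\beta+2\Theta-\Delta(|r|)-k_2 .
\]
From now on $\Delta,\rho,b$ are evaluated at $|r|$. If $x\ge-2$, Lemma~\ref{lem:bulk} gives $k_2\ge2k$, strictly when $r=0$. Since $\Delta>0$ for $r\ne0$, we get $\Psi<2\mathfrak m$. If $x<-2$, there are four cases.
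\begin{itemize}
\item If $bt\ge1$, then $\Delta\ge\Delta(1)$ and $k_2\ge(\ell-1)I$. So $\Psi\le\mathfrak m$.
\item If $bt<1$ and $\ell=0$, then $\Delta+k_2>0$. So $\Psi<2\mathfrak m$.
\item Let $bt<1$, $\ell\ge1$ and $\Delta(1)>2I$. If $\Delta>I$, use Lemma~\ref{lem:out}(i). Otherwise use Proposition~\ref{prop:var}(ii) and Lemma~\ref{lem:out}(ii). Either way $\Delta+k_2>2\ell I$, so $\Psi<2\mathfrak m$.
\item Let $\ell\ge1$ and $\Delta(1)\le2I$. Relax the constraint to both indices being at least one. For equal energies, the mean Hessian is $|x|\operatorname{diag}(1,\dots,1,c)$ with $c>0$ depending only on $r$. So the probability of the relaxed constraint decreases with $|x|$. The function $2\Theta-\Delta$ also decreases for $|x|\ge2$, because $|\Omega'|\le1$ and $2P(1-g)/p>1$. We may thus replace $x$ by an $x'<-2$ at which $\Theta-I=\Delta(1)-2I$ is positive and arbitrarily small. The first and third cases, with $\ell=1$, bound $\Psi$ by $2(\Theta-I)$ evaluated at $x'$. Hence $\Psi\le0$.
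\end{itemize}
This proves \eqref{eq:goal}.\qed

\section{\large Analysis of the variational problem}

\begin{proof}[Proof of Proposition~\ref{prop:var}(i)]
This sharpens the monotonicity used in \cite[Lemma 7]{Sub}. Let a prime denote $r\,d/dr$, and put $\Lambda=(\log S)'>0$. From \eqref{eq:params},
\[
\rho'=(p-2)\rho,\qquad b'=(p-2-\Lambda)b,\qquad\Lambda=\frac{2(P\rho-b)(1-\rho b)}{b(1-\rho^2)}.
\]
Differentiating the last expression for $g$ in \eqref{eq:params} gives
\[
Pg'=\frac{(p-2)(P\rho-b)(1-\rho b)}{(1+\rho)^2(1+b)^2}+\frac{\Lambda b(1+P\rho)}{(1+\rho)(1+b)^2}=\frac{p\Lambda b}{2(1+b)^2}.
\]
Hence $\Delta'=\frac\Lambda2\big(1-x^2b/(1+b)^2\big)$. For $|x|\le2$ the last factor is positive on $[0,1)$. For $|x|>2$ it equals $(1-bt)(1-b/t)/(1+b)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}(ii)]
We will find $r_0$ with $\Delta(r_0)>I$. By (i) and $\Delta(1)>I$, the hypothesis then forces $r<r_0$.

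The function $1+\alpha^{-1}\log(1-\alpha)$ is concave. Its tangents at $\alpha=0.5$ and $\alpha=0.6$ show that $\mathsf A\alpha+1+\alpha^{-1}\log(1-\alpha)$ is at most $0.23$ if $\mathsf A\le1.22$, and at most $0.45$ if $\mathsf A\le1.62$. Also $\alpha(1-\alpha)^2\le4/27$. It thus suffices to check, for $r\le r_0$, that $bt<1$ and
\begin{equation}\label{eq:check}
\mathsf A\le1.22,\ \ \kappa>0.23+\tfrac4{27}\mathsf B\qquad\text{or}\qquad\mathsf A\le1.62,\ \ \kappa>0.45+\tfrac4{27}\mathsf B .
\end{equation}

Recall that $x^2=t+2+1/t$. The quantity $\Delta(1)-2I$ decreases in $t$, and increases in $p$ when $P\ge t$. It is negative at $(p,t)=(3,1.4)$, $(4,1.7)$, $(7,2.15)$ and $(18,3)$. So either $t>3$ and $p\ge19$, or $(p,t)$ falls in a row of the following table.
\begin{center}\small
\begin{tabular}{ccc|cc|ccc|ccc}
$p$&$t\le$&$r_0^2$&$\Delta(r_0)\ge$&$I\le$&$\rho\le$&$b\le$&$|c_Z|\le$&$\kappa\ge$&$\mathsf A\le$&$\mathsf B\le$\\\hline
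$3$&1.4&0.02&0.0046&0.0032&0.142&0.28&1&0.45&0.76&1.23\\
$\ge4$&1.7&0.06&0.015&0.013&0.06&0.17&0.49&0.60&0.87&0.39\\
$\ge5$&2.15&0.14&0.041&0.039&0.053&0.19&0.42&0.49&1.10&0.47\\
$\ge8$&3&0.28&0.13&0.12&0.022&0.12&0.25&0.56&1.51&0.31
\end{tabular}
\end{center}
In the first row, $g=r^3/(1+r)^3$. In the others we use $\Delta(r_0)\ge\frac12\log S(r_0)-x^2r_0^p$. Throughout we use $b\le Pr_0^{p-2}/S(r_0)$, $|c_Z|\le(p-2)r_0^{p-3}$ and $|c_Q|\le1$. Each bound is worst at the smallest $p$ and the largest $t$ of its row, so each entry is a single evaluation. All four rows satisfy $bt<1$ and \eqref{eq:check}.

Now let $t>3$ and $p\ge19$, and take $r_0^2=1-e^{-3I}$. The hypothesis gives $\log P>4I+17x^2/38$. For $r\le r_0$, therefore,
\[
y:=P(1-r^2)\ge\exp(I+17x^2/38)\ge4t\ge12 .
\]
The middle inequality holds at $t=3$, and the exponent has derivative greater than $1/3$ for $t\ge3$. We have $r^{p-4}\le e^{-5y/12}$, whence
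\[
\rho\le e^{-5y/12},\qquad b,\,|c_Z|\le1.001\,ye^{-5y/12},\qquad|c_Q|\le(1+y^2/2)e^{-5y/12}.
\]
Multiplied by $t\le y/4$, these bounds are largest at $y=12$. So $t\rho\le0.021$, $tb\le0.25$, $t|c_Z|\le0.25$ and $t|c_Q|\le1.48$. This gives $\kappa\ge0.69$, $\mathsf A\le0.75$ and $\mathsf B\le0.04$, which satisfy \eqref{eq:check}. Finally, $g\le\rho(1-1/S)\le\rho\log S$ and $x^2\le2t$. Since $I>0.11$,
\[
\Delta(r_0)\ge(\tfrac12-2t\rho)\log S(r_0)\ge0.45\big(3I+\log(1-e^{-12})\big)>I.\qedhere
\]
\end{proof}

\section{\large Nearly orthogonal pairs}

We prove Proposition~\ref{prop:near}. Fix a sequence of admissible pieces and drop $\ell$ from the notation. Here $X$ and $Y$ are $\goe_n$ matrices. The cutoff $L$ is fixed so that all negligible terms are exponentially smaller than $e^{-2C_0N}$, even after multiplication by the factors $C^N$ that arise. Constants may depend on $L$.

\subsection{A Lipschitz majorant}

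The Cameron--Martin formula gives
\begin{equation}\label{eq:CM}
\E\big[e^{-a\tr X}\phi(X)\big]=e^{a^2}\E\phi(X-2a/n).
\end{equation}
Thus $\tr X$ has mean $T_\ell(x+2a/n)-2a$ under the weight $e^{-a\tr X}F_x$. By Lemma~\ref{lem:one} and continuity, this vanishes at some $a_0=o(\sqrt N)$. We put $w(X)=\min(1,e^{-a\tr X})$, with $a=0$ for part (i) of the proposition and $a=a_0$ for part (ii).

\begin{lem}\label{lem:maj}
There are $\tau=o(\sqrt N)$, with $\tau\ge2+|a|$, and a positive log-concave function $f$ of the ordered eigenvalues, with the following properties.
\begin{enumerate}
\item[(i)] $f(X)\le2(C+\|X\|)^n$, and $\log f$ is $2N\tau$-Lipschitz in the operator norm.
\item[(ii)] Uniformly for $x'$ in the cell, $wF_{x'}\le(1+o(1))f$ and $\E f=(1+o(1))\E wF_{x'}\ge e^{-o(N)}d(x)$.
\item[(iii)] The mean $T_f$ of $\tr X$ under the weight $f$ is $T+O(1)$ if $a=0$, and $O(1)$ if $a=a_0$.
\end{enumerate}
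\end{lem}

\begin{proof}
By Lemma~\ref{lem:one}, choose $\tau$ so that $R_\ell=o(N\tau)$ within distance $N^{-1/2}$ of $x$. Define
\[
F^s=\prod_{j\le\ell}(x-\lambda_j+s)_+\prod_{j>\ell}(\lambda_j-x+s)_+,\qquad f=w\int_0^\infty N\tau e^{-N\tau s}F^s\,ds .
\]
As $F^s$ is jointly log-concave in $(s,\lambda)$, both $f$ and $s\mapsto\E wF^s$ are log-concave. Moreover $F^s(X')\le F^{s+\|X-X'\|}(X)$. This gives (i). It also gives $wF_{x'}\le e^{N\tau|x-x'|}f$, which is the first claim in (ii).

A log-concave law on $\R$ has mass at least $1/e$ on each side of its mean \cite[Section 2.2]{BGVV}. Hence $\E wF_x\ge e^{-1}\E e^{-a\tr X}F_x\ge e^{-o(N)}d(x)$. Using $w\le e^{-a\tr X}$ and \eqref{eq:CM}, the derivative of $\log\E wF^s$ at $s=0$ is at most $eR_\ell(x+2a/n)=o(N\tau)$. By concavity, $\E f\le(1+o(1))\E wF_x$. The same bounds give $|\partial_{x'}\E wF_{x'}|\le CN\tau\,\E wF_x$ on the cell, which proves (ii).

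The law weighted by $wF_x$ has bounded density with respect to the laws weighted by $f$ and by $e^{-a\tr X}F_x$. Under all three, $\tr X$ is sub-Gaussian about its mean. So the three means differ by $O(1)$, which is (iii).
\end{proof}

\subsection{Estimates on the rotation group}

The next lemma uses the Bakry--\'Emery criterion and a Schwinger--Dyson equation, as in the study of orthogonal integrals at weak coupling \cite{CGM}.

\begin{lem}\label{lem:rot}
Let $M=O\Lambda O^T$, with $\Lambda$ diagonal and $\|\Lambda\|\le L$, where $O\in SO(n)$ has density proportional to $e^{nV(M)}$. Assume that $|\partial_s^2V(e^{s\Xi}Me^{-s\Xi})|\le\|\Xi\|_F^2/8$ for all skew-symmetric $\Xi$. Let $v$ be a column of $O$.
\begin{enumerate}
\item[(i)] If the vector $y(M)$ is bounded by $1$ and $1$-Lipschitz, then $\E(v\cdot y(M))^2\le C/n$.
\item[(ii)] If $V(M)=\tr(AM)$ and $y$ is a fixed unit vector, then $|\E(v\cdot y)^2-1/n|\le C\|A\|/n$.
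\end{enumerate}
The assumption holds for $V(M)=\tr(AM)$ when $\|A\|\le1/(32L)$.
\end{lem}

\begin{proof}
The Ricci curvature of $SO(n)$ is $(n-2)/4$, so the law of $O$ satisfies a Poincar\'e inequality with constant $C/n$ \cite[Section 4.4]{AGZ}. The function $v\cdot y(M)$ is $C$-Lipschitz in $O$. It is centered, since changing the signs of $v$ and of another column preserves $M$. This proves (i).

For (ii), integrate $(v\cdot y)v_k$ by parts along the rotation generated by $ye_k^T-e_ky^T$, and sum over $k$. The result is
\[
\E\big[1-n(v\cdot y)^2\big]=-2n\,\E\big[(v\cdot y)(v\cdot[M,A]y)\big].
\]
By Cauchy--Schwarz and (i), the right side is $O(\|A\|)$. The last assertion holds because the second derivative equals $-\tr([\Xi,M][\Xi,A])$.
\end{proof}

Let $Z(M)$ denote the last column of $M$ without its corner entry.

\begin{lem}\label{lem:smooth}
Let $\phi>0$ be a function of the spectrum with $\phi(M)\le C^N(1+\|M\|)^{2n}$, whose logarithm is $4N\tau$-Lipschitz in the operator norm. Let $D(Z)$ be symmetric and equal to $\beta$ times a sum of boundedly many terms $y(Z)\tilde y(Z)^T$. Assume that these vectors and their first two derivatives are bounded by $1$, and that $D(Z)e$ does not depend on $Z$. If $\|A\|$ and $\beta\ge0$ are small enough and $\vs\in[\frac12,1]$, then
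\[
\E\phi\big(\vs Y+A+D(Z(\vs Y))\big)\le e^{C\tau\beta}\big(\E\phi(\vs Y+A)+\negl\big).
\]
\end{lem}

\begin{proof}
For $s\in[0,1]$, let $M=\vs Y+A+sD(Z(\vs Y))$. The column $Z(M)$ is a fixed translate of $Z(\vs Y)$, so $D$ can be viewed as a function of $M$. The map $\vs Y\mapsto M$ is triangular with unit Jacobian. Hence $M$ has density proportional to $\exp(-n\|M-A-sD\|_F^2/4\vs^2)$.

Given its spectrum, $M$ thus has the form in Lemma~\ref{lem:rot}, with
\[
4\vs^2V=2\tr(AM)+2s\tr(DM)-2s\tr(AD)-s^2\|D\|_F^2 .
\]
The last three terms are bounded sums of products of inner products of the vectors $y,\tilde y$ and their images under $M$ and $A$. When $\|M\|\le L$, the second derivative of $V$ is therefore at most $C(\|A\|+\beta)\|\Xi\|_F^2$, and the lemma applies.

Write $\nabla\log\phi(M)=\sum_jh_jv_jv_j^T$, where $v_j$ are the eigenvectors. The $h_j$ depend only on the spectrum, and $\sum_j|h_j|\le4N\tau$. By Lemma~\ref{lem:rot}(i),
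\[
\partial_s\E\phi(M)=\E\Big[\phi(M)\sum_jh_j\,v_j\cdot Dv_j\Big]\le C\tau\beta\big(\E\phi(M)+\negl\big).
\]
The negligible term comes from $\|M\|>L$. Integrate in $s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:near}}

Fix $|r|\le\delta$ and $x_1,x_2$ in the cell. Put $\vs^2=1-\rho^2$ and $\bar f(X)=\E f(\rho X+\vs Y)$. We will show that, with $y=\tau(|\rho|+N^{-1/2})$,
\begin{equation}\label{eq:key}
\E\Big[\prod_{i=1,2}(wF_{x_i})(M_i)\,;\,\eps_1,\eps_2\le\eta\Big]\le(1+o(1))\,e^{C(y+y^2)+C|\rho|(1+T_f^2)}(\E f)^2 .
\end{equation}
We discard the event $\|G_1\|>L$ and omit negligible terms. In Steps 1--3 we condition on both last rows.

\emph{Step 1: resampling the last row.} Fix $G$ and a unit vector $\hat z$. Let $M(z,q)$ have blocks $G$, $\sqrt z\,\hat z$ and $q$. By the Schur complement formula,
\[
F_{x_i}(M(z,q))=|\det(G-x_i)|\;\psi\big(q-x_i-z\,\hat z\cdot(G-x_i)^{-1}\hat z\big).
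\]
Here $\psi$ is the positive part, the negative part or zero, according to the index of $G-x_i$. So this function is convex and positively homogeneous in $(z,q-x_i)$.

Take $(z,q)=(|Z_i|^2,Q_i)$. Let $z'=|Z(\vs Y)|^2$ and $q'=\vs Y_{nn}+q_*$. Weight their law by $e^{-|a||q'-q_*|}\mathbf 1\{\frac14\le z'\le4\}$, which has mean $1-o(1)$. The weighted means are $\bar z=\vs^2+O(1/N)$ and $q_*$. Choose $q_*=x_i+(\bar z/z)(q-x_i)$, so that $q_*=O(\eps_i+\rho^2+1/N)$. Homogeneity, Jensen's inequality and the $|a|$-Lipschitz dependence of $\log w$ on $q$ give
\begin{equation}\label{eq:resample}
(wF_{x_i})(M_i)\le(1+o(1))\,e^{C\tau(\eps_i+\rho^2)}\,\E\big[f(M(z',q'))\,;\,\tfrac14\le z'\le4\big].
\end{equation}
The expectation is over $z',q'$, with $G=G_i$ and $\hat z=Z_i/|Z_i|$. The same bound holds with $\vs$ replaced by $1$.

\emph{Step 2: the second point.} Given $G_1$, realize $G_2$ as $\rho G_1$ plus an independent $\goe_{N-2}$ matrix multiplied by $\vs$. Apply \eqref{eq:resample} with $i=2$. Let $\hat z'$ be the direction of $Z(\vs Y)$, which is uniform and independent of $z'$. Let $\mathsf R$ be the reflection exchanging $\hat z'$ and $\hat z$. After conjugation by $\mathsf R$, the resampled matrix has the law of
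\[
\vs Y+\mathsf RA\mathsf R+q_*ee^T,\qquad A=\rho\,G_1\oplus0 .
\]
Its spectrum and $z'$ are jointly independent of $\hat z'$. We may therefore impose $\hat z'\cdot\hat z\le\frac12$ at the cost of a factor $1+o(1)$.

On this event, and for $\frac14\le z'\le4$, the unit normal $\omega$ of the reflection is a smooth function of $Z(\vs Y)$ with dimension-free bounds. Also
\[
\mathsf RA\mathsf R-A=-2\omega(A\omega)^T-2(A\omega)\omega^T+4(\omega\cdot A\omega)\,\omega\omega^T .
\]
Multiply $\omega$ by a smooth cutoff equal to one on this region, and then drop the restrictions. The perturbation $\mathsf RA\mathsf R-A+q_*ee^T$ now has the form in Lemma~\ref{lem:smooth}, with $\beta\le C(|\rho|+|q_*|)$. For small $\delta,\eta$ we obtain
\[
\E\big[(wF_{x_2})(M_2)\,\big|\,G_1\big]\le(1+o(1))\,e^{C\tau(\eps_2+|\rho|)}\,\bar f(G_1\oplus0).
\]

\emph{Step 3: the first point.} The last bound does not involve the direction of $Z_2$, and is invariant under conjugation of $G_1$. We may thus take the direction of $Z_1$ to be uniform. Then \eqref{eq:resample}, with $1$ in place of $\vs$, replaces $M_1$ by $M=X+q_*ee^T$. When $\|M\|\le L$, the matrix $\rho(G_1\oplus0-M)$ has rank at most two and norm $O(|\rho|)$. So Lemma~\ref{lem:smooth} gives $\bar f(G_1\oplus0)\le e^{C\tau|\rho|}\bar f(M)$. Applying the lemma once more, to $\phi=f\bar f$, removes $q_*ee^T$.

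Now average over the last rows. Lemma~\ref{lem:pair} gives $\E e^{C\tau(\eps_1+\eps_2)}\le e^{C'(y+y^2)}$. Hence the left side of \eqref{eq:key} is at most $(1+o(1))e^{C(y+y^2)}\,\E f\bar f$.

\emph{Step 4: decoupling.} Let $X,Y$ have traces with correlation $\rho$, and traceless parts with correlation $s$. Put $\Phi(s)=\E f(X)f(Y)$, so that $\Phi(\rho)=\E f\bar f$. Write the gradients of $\log f$ at $X$ and $Y$ as $\sum h_iv_iv_i^T$ and $\sum h_j'v_j'v_j'^T$. Gaussian interpolation gives
\[
\Phi'(s)=\frac2n\,\E\Big[f(X)f(Y)\sum_{i,j}h_ih_j'\Big((v_i\cdot v_j')^2-\frac1n\Big)\Big].
\]
Given $X$ and the spectrum of $Y$, Lemma~\ref{lem:rot}(ii) applies with $A=sX/(2-2s^2)$. So $|\Phi'(s)|\le C\tau^2|s|\,\Phi(s)+\negl$, and $\Phi(\rho)\le e^{Cy^2}\Phi(0)$.

At $s=0$ only the traces $z_1,z_2$ are correlated. Their joint density, relative to the product of the marginals, is at most $(1-\rho^2)^{-1/2}e^{|\rho|(z_1^2+z_2^2)/4}$. Under the weight $f$, the trace is sub-Gaussian about $T_f$. Hence $\Phi(0)\le e^{C|\rho|(1+T_f^2)}(\E f)^2$, which proves \eqref{eq:key}.

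\emph{Step 5: integrating over the overlap.} We have $\omega_{N-1}/\omega_N\sim\sqrt{N/2\pi}$ and $\log S=r^2+O(r^4)$. The covariance of the two values of $h$ is the identity up to $O(|r|^p)$. Insert \eqref{eq:key} into \eqref{eq:second}, use Lemma~\ref{lem:maj}(ii), and set $z=\sqrt Nr$. Since $y=o(1)(1+|z|)$, regular pairs contribute at most $(\E\mathcal W)^2$ times
\[
\int_{|z|\le\delta\sqrt N}\exp\Big(-\frac{z^2}2+o(1)(1+z^2)+\frac{C|z|^3}{\sqrt N}+C\,T_f^2\Big(\frac{|z|}{\sqrt N}\Big)^{p-2}\Big)\frac{dz}{\sqrt{2\pi}} .
\]
For small $\delta$, the cubic term is at most $z^2/8$. If $p\ge4$, the last term is $o(z^2)$. If $p=3$, it equals $C|z|T_f^2/\sqrt N$. Dominated convergence and Lemma~\ref{lem:maj}(iii) give both parts of the proposition.\qed

\section{\large The case $p=3$}

We prove Theorem~\ref{thm:three}. Under $\Q_N$, we have $|u|\le U$ with high probability. By \eqref{eq:slope}, the condition in (a) is therefore equivalent to $N^{-1/4}T_\ell(\gamma_Nu)\to0$ in $\Q_N$-probability. Extend $\Q_N$ by sampling $X$, given $(\ell,u)$, from the GOE law weighted by $F_{\ell,\gamma_Nu}$.

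\begin{proof}[Proof of (a)]
Suppose the condition holds. Choose $\eps_N\to0$ so that the part of $\cA_N$ where $|T_\ell|>\eps_NN^{1/4}$ has vanishing $\Q_N$-mass. Its count is $o(\E\cN_N)$ in $L^1$. The proof of Theorem~\ref{thm:main}(b) applies to the rest.

For the converse, regard $h$ as a cubic form on $\R^N$. Its Laplacian is a linear form, equal to $\sqrt{36+12n}\;\xi\cdot\sigma$ for a standard Gaussian vector $\xi$. At a unit vector $\sigma$ of energy $u$,
\[
\xi\cdot\sigma=\frac{6\sqrt Nu+\sqrt{6n}\,\tr X(\sigma)}{\sqrt{36+12n}} .
\]
The pair formed by the tangential part of $\xi$ and $\nabla h(\sigma)$ is independent of $(u,X(\sigma))$, by parity. Given $\nabla h(\sigma)=0$, the $n$ tangential coordinates of $\xi$ are i.i.d.\ centered Gaussians of variance $1-12/(36+12n)$.

Weight the law of the disorder by $\cN_N/\E\cN_N$. By the Kac--Rice formula, $(|\xi|^2-N)/\sqrt{2N}$ is then an asymptotically standard normal variable plus the independent nonnegative variable $(\xi\cdot\sigma)^2/\sqrt{2N}$, with $(u,X)$ drawn from $\Q_N$. If $\cN_N/\E\cN_N\to1$ in probability, it converges in $L^1$. The weighting then has no asymptotic effect, and the sum is asymptotically standard normal. This forces $N^{-1/4}\tr X\to0$ in $\Q_N$-probability. Since $\tr X-T_\ell$ is tight, the condition follows.
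\end{proof}

\begin{proof}[Proof of (b)]
We claim that, on the union of the large pieces,
\begin{equation}\label{eq:subg}
\int e^{(\tr X)^2/C}\,d\Q_N\le e^{o(\sqrt N)} .
\end{equation}
Assume this, and choose the base point of each large piece to minimize $|T|$ up to an error of $1$. By Jensen's inequality, the sum of $\mu\,e^{T^2/C'}$ over the large pieces is at most $e^{o(\sqrt N)}\E\cN_N$. Let $\eps_N\to0$ slowly. Pieces with $|T|\le\eps_NN^{1/4}$ have standard deviation $o(\mu)$. The others have standard deviation at most $Ce^{CT^4/N}\mu\le Ce^{T^2/2C'}\mu$, as $T=o(\sqrt N)$. Their sum is at most $\exp(o(\sqrt N)-\eps_N^2\sqrt N/2C')\,\E\cN_N=o(\E\cN_N)$. This gives $L^2$ convergence. It remains to prove \eqref{eq:subg}.

Take one index $\ell$ and an energy interval $B$ with $\E\Crt_{N,\ell}(B)\ge1$. The joint law of $(\lambda,u)$ has density $e^{-n|\lambda|^2/4-Nu^2/2}$ times a log-concave function. So $\tr X$ is sub-Gaussian about its mean. The mean of $|u|$ is $O(1)$ by \eqref{eq:first}. By \eqref{eq:slope}, it therefore suffices to bound the mean of $s_\ell$. For $B=\R$ that mean is zero, which settles the case where only the index is restricted. For $B=(-\infty,u)$ it is $N^{-1}(\log\mathcal M)'(u)$, where $\mathcal M(u)=\E\Crt_{N,\ell}((-\infty,u))$ is log-concave. So it lies between $0$ and $N^{-1}\log(\mathcal M(u)/\mathcal M(u-1))$, which is $O(1)$ for fixed $\ell$ and $u$.

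If only the energy is restricted, the weight given $u$ is $|\det(X-x)|$. By Cauchy--Schwarz, \eqref{eq:subg} follows from the locally uniform bounds
\[
\E\det(X-x)^2\le N^Ce^{2n\Omega(x)},\qquad\E|\det(X-x)|\ge e^{n\Omega(x)-o(\sqrt N)} .
\]
For the first, bound one term of the series \eqref{eq:Kos} by its sum. Take $y=\sqrt nx$ and $z=(1-1/n)\theta^{-2}$, with $\theta=1$ when $|x|\le2$. For the second, recall that each eigenvalue has density at most $CN$. With high probability, none is within $N^{-3}$ of $x$, and rigidity holds. Integration by parts then gives $\log|\det(X-x)|=n\Omega(x)+O(N^{1/10}\log N)$.
\end{proof}

\begin{proof}[Proof of (c)]
The threshold corresponds to $x_N=-2+\delta_N$, with $\delta_N$ of order $N^{-\alpha}$. By \eqref{eq:LR}, the density $\pi_0$ exceeds $1$ at some point within $O(N^{-2/3})$ of $-2$. Also $\prob(\lambda_1\ge-2+\delta_N/2)\le Ce^{-cN^{2-3\alpha}}$. Log-concavity then gives $\pi_0(x_N)\le e^{-c'N^{2-3\alpha}}$, and hence $(\log\pi_0)'\le-c''N^{2-2\alpha}$ on $[x_N,\infty)$. So $s_0(u)\le-c'''N^{1-2\alpha}$ on the whole energy range. As $1-2\alpha>1/4$, the condition in (a) fails.

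On the other hand, \eqref{eq:LR} gives $\prob(\lambda_1\ge x_N)=e^{-o(N)}$, because $\alpha>1/3$. By the bound on $(\log\pi_0)'$, most of this mass lies within $o(1)$ of $x_N$. By \eqref{eq:first}, the mean count grows at rate $\frac12\log2-\frac13>0$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Covariance structures}\label{app:cov}

We record how the constants of Lemma~\ref{lem:pair} arise. Take $r\in(0,1)$; negative $r$ is handled in the same way. Put $\bar r^2=1-r^2$, so that $b(1-r^{2P})=P\rho\bar r^2$.

In the plane of $\sigma_1,\sigma_2$, each derivative of $h$ orthogonal to the plane is a Gaussian binary form of degree $P$. Conditioning it to vanish at both points gives the variance factor $1-\rho b$ and
\[
c_Z=r^P(1-\rho b)-(p-2)r^{p-3}\bar r^2,
\]
up to orientation. The bound on $|c_Z|$ follows from $0\le1-\rho b\le1-\rho^2\le(p-2)\bar r^2$.

Suppose the two values of $h$ are equal. Along the great circle, the conditional mean of $h$ is $k(\phi)+k(\phi_0-\phi)$, where $\cos\phi_0=r$ and $k(\phi)=k_0\cos^p\phi+k_1\cos^{P}\phi\sin\phi$. Let $D=1-r^p+P\rho\bar r^2$. Criticality gives $k_1=-k_0pr^P\bar r/D$. At $\phi=0$ one then finds
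\[
h=k_0P\rho\bar r^2(1+1/b)/D,\qquad h''+ph=k_0pP\rho\bar r^2(1+\rho)/D .
\]
The mean of $Q_i/x$ is $(h''+ph)/(ph)=b(1+\rho)/(1+b)$.

The number $c_Q$ is the unconditional correlation of $Q_1$ and $Q_2$, and conditioning can only lower their covariance matrix. Finally, let $q_j=\binom Pjr^{2(P-j)}\bar r^{2j}$. Conditioning only on $h(\sigma_1)$, $\nabla h(\sigma_1)$ and $h(\sigma_2)$ already reduces the variance of $Q_1$ by the fraction
\[
\frac{q_1/2}{\sum_{j\ge1}q_j/(j+1)}\ge\frac{q_1}{\sum_{j\ge1}q_j}=\rho b .
\]

\subsection{Additional inputs}\label{app:inputs}

\emph{Extreme eigenvalues.} For fixed $k$, the eigenvalue $\lambda_k$ of a GOE matrix satisfies a large deviation principle at speed $N$, with rate $kI$ on $(-\infty,-2]$ and $+\infty$ elsewhere \cite[Appendix A]{ABC}. By \cite[Theorems 1 and 4]{LR}, for $0<\eps\le1/C$,
\begin{equation}\label{eq:LR}
\prob(\lambda_1\le-2-\eps)\le Ce^{-N\eps^{3/2}/C},\qquad C^{-1}e^{-CN^2\eps^3}\le\prob(\lambda_1\ge-2+\eps)\le Ce^{-N^2\eps^3/C}.
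\end{equation}

\emph{Rigidity} \cite[Theorem 2.2]{EYY}. With probability $1-O(N^{-10})$, we have $|\lambda_j-\lambda_j^*|\le N^{1/10-2/3}\min(j,N+1-j)^{-1/3}$ for all $j$, and the eigenvalue counting function is uniformly within $N^{1/10}$ of its semicircle value.

\emph{Spherical integrals} \cite[Proposition 1]{GH}. Let $M$ be a sequence of matrices of bounded norm whose empirical measures converge to the semicircle law. Suppose $\lambda_j(M)\to-y_j<-2$ for $j\le k$, and let $\theta\ge1$. For a uniform projection $\Pi$ of rank $k$,
\[
\frac1N\log\E_\Pi e^{-N\theta\tr(\Pi M)/2}\to\frac12\sum_{j\le k}\big(\theta y_j-1-\log\theta-\Omega(y_j)\big).
\]
Each summand increases with $y_j$, and equals $2I(y_j)+\theta^2/2$ at $y_j=\theta+\theta^{-1}$. This gives \eqref{eq:tilt}, uniformly by compactness.

\emph{Second moment of the determinant} \cite[Lemma 2.3]{Kos}. If $W_d$ is a $d\times d$ GOE matrix with off-diagonal variance $1$, then for $|z|<1$,
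\begin{equation}\label{eq:Kos}
\sum_{d\ge0}\E\det(W_d-y)^2\,\frac{z^d}{d!}=\frac{e^{y^2z/(1+z)}}{(1-z)^{5/2}(1+z)^{1/2}} .
\end{equation}

\end{document}
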